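# On the automorphism groups of smooth hypersurfaces of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite subgroup of $\mathrm{GL}(V)$, with $V$ a complex vector space of dimension $N\ge3$. If $G$ fixes a smooth form of degree $d$, then for every character $\lambda$ of every subgroup of $G$, the multiplicity of $\lambda$ in $V$ is at most that of $\lambda^{1-d}$. We prove the converse for $d\ge N^4e$, where $e$ is the exponent of the image of $G$ in $\mathrm{PGL}(V)$. This image is then the full automorphism group of a smooth hypersurface of degree $d$. We also prove the converse above a bound depending only on $N$, for all irreducible groups and for all groups when $N\le4$. In particular, we characterize the finite groups acting on smooth surfaces of large degree in $\mathbb P^3$. For every $N\ge5$ and $d\ge5$ the converse fails for some reducible group.

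## Introduction

Let $n\ge1$ and $d\ge3$ be integers and let $V$ be a complex vector space of dimension $N=n+2$. A form $F$ of degree $d$ on $V$ is smooth if its differential vanishes only at the origin. It then defines a smooth hypersurface $X\subset\mathbb P(V)$ of dimension $n$. Apart from plane cubics and quartic surfaces, $\operatorname{Aut}(X)$ is a finite subgroup of $\mathrm{PGL}(V)$, and the basic problem of the subject is to decide which subgroups occur.

For abelian groups much is known. González-Aguilera, Liendo and Montero [GLM20] determined the prime power orders of $F$-liftable automorphisms. Zheng [Zhe22] determined all orders and related abelian actions to sums of monomials $x_i^{d-1}x_j$. The criterion of Kreuzer and Skarke [KS92] decides whether a diagonal group fixes a smooth form.

For non-abelian groups, the existence results known to us treat one pair $(n,d)$, or a few groups, at a time. They cover cubic surfaces [Dol12], cubic, quartic and quintic threefolds [WY20, Zhu26, OY19], and cubic fourfolds and fivefolds [YYZ24, FWZ26], as well as primitive groups on quartic surfaces [AOT22] and three simple groups on plane curves [Yos20]. The general theorems go in the opposite direction and restrict a group already known to act. They concern its order [EL25, YYZ25], its liftability [GLM20, XZ26] or, for plane curves, its structure [Har19].

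In this paper we give an existence criterion for arbitrary finite groups in arbitrary dimension. For a subgroup $H$ of a finite group $G\subset\mathrm{GL}(V)$ and a character $\lambda\colon H\to\mathbb C^\times$, let
$$V(H,\lambda)=\{v\in V\mid hv=\lambda(h)v\text{ for all }h\in H\}.$$
We call $G$ *$d$-admissible* if
$$\dim V(H,\lambda)\le\dim V(H,\lambda^{1-d})\qquad\text{for all }H\text{ and }\lambda .$$
This is a finite computation with characters, and it depends only on $d$ modulo the exponent of $G$.

Let $\pi\colon\mathrm{GL}(V)\to\mathrm{PGL}(V)$ be the projection and let $J(N)$ be Jordan's constant. Our main result, contained in Theorems 3.3, 3.4 and 4.4, states that *a finite group $G\subset\mathrm{GL}(V)$ fixes a smooth form of degree $d$ if and only if it is $d$-admissible, provided that one of the following holds:*

1. *$d\ge N^4e$, where $e$ is the exponent of $\pi(G)$;*
2. *$G$ is irreducible and $d\ge N^4J(N)$;*
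3. *$d\ge N^4J(N)\,o$, where $o$ is the largest order of an element of $\pi(G)$ that divides a power of $d-1$;*
4. *$n\le2$ and $d\ge2^9J(4)^2$.*

*In the first case, $\pi(G)$ is then the full automorphism group of a general invariant hypersurface.*

No liftability assumption is involved, see Remark 1.3. Thus, for any finite subgroup of $\mathrm{PGL}(V)$, case 1 determines all but finitely many of the degrees in which it occurs. The other cases allow the group to grow with $d$, as the groups of the Fermat and Klein hypersurfaces do, and case 4 covers every group acting on a smooth surface of large degree.

We do not treat small degrees, and the constants are not optimized. The shape of the hypotheses, however, is forced. Example 5.2 shows that the bound in case 1 must grow at least like $Ne$, and that case 4 fails for every $n\ge3$. For $n\geq 3$ and large $d$, the groups left undecided are the reducible ones with $o>d/(N^4J(N))$.

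For a fixed group and an unspecified large degree, the argument is a Bertini-type count along isotropy strata; compare [GMZ] for symplectic orbifolds. The explicit bound comes from the Angehrn–Siu theorem on $\mathbb P(V)/G$. Related vanishing methods for invariants appear in [CS11]. When the group grows with $d$ there may be a single invariant form up to scalars, and this count no longer applies. We then construct Klein forms whose variables are vectors, extending the abelian reduction to Klein forms of [Zhe22, XZ26].

**Outline of the article.** In Section 1 we prove that admissibility is necessary. Section 2 contains an interpolation lemma for orbits. In Section 3 we prove cases 1 to 3, and in Section 4 we treat curves and surfaces. Section 5 gives an application and the examples showing sharpness.

## 1. Admissible groups

In this section we fix notation and prove the easy half of the criterion.

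A character is always a homomorphism to $\mathbb C^\times$. The *isotropy pair* of a vector $p\neq0$ is $(H,\lambda)$, where $H$ is the stabilizer of $\mathbb Cp$ and $hp=\lambda(h)p$. We also speak of admissibility for non-faithful representations, where it is equivalent to admissibility of the image. We use two classical results.

**Theorem 1.1** ([MM64, Cha78]). *If $X\subset\mathbb P(V)$ is a smooth hypersurface of dimension $n\geq 1$ and degree $d\ge3$ with $(n,d)\ne(1,3),(2,4)$, then $\operatorname{Aut}(X)$ is a finite subgroup of $\mathrm{PGL}(V)$.*

**Theorem 1.2** (Jordan, see [Col07]). *There is a least integer $J(N)$ such that every finite subgroup of $\mathrm{GL}(N,\mathbb C)$ has a normal abelian subgroup of index at most $J(N)$.*

**Remark 1.3.** A subgroup $\Gamma\subset\operatorname{Aut}(X)$ is the image of the finite group $G=\{g\in\pi^{-1}(\Gamma)\mid F\circ g=F\}$, whose scalars are the $d$-th roots of unity. A finite $\Gamma\subset \mathrm{PGL}(V)$ is the image of only finitely many groups with these scalars, since any two differ by a character of $\Gamma$. Hence our criterion for linear groups decides the question for projective groups, liftable or not.

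For abelian $H$ the next lemma is known, see [GLM20, Sections 1 and 2] and [Zhe22, Lemma 4.1].

**Lemma 1.4.** *If $G$ fixes a smooth form $F$ of degree $d$, then $G$ is $d$-admissible.*

*Proof.* Let $x\in V(H,\lambda)$. Differentiating $F\circ h=F$ shows that $u=dF(x)$ satisfies $u\circ h=\lambda(h)^{1-d}u$ for all $h\in H$. The linear forms with this property make up the dual of $V(H,\lambda^{1-d})$. So the restriction of $dF$ to $V(H,\lambda)$ consists of $\dim V(H,\lambda^{1-d})$ forms of positive degree. They have no common non-trivial zero, and the inequality follows. ∎

Let $A$ be a normal abelian subgroup of $G$ and let $V=\bigoplus_{\chi\in\Omega}V_\chi$ be its weight decomposition. The group $G$ permutes $\Omega$, and we write $G_\chi$ for the stabilizer of $\chi$. The map $\sigma\chi=\chi^{1-d}$ commutes with the action of $G$.

**Lemma 1.5.** *If $G$ is $d$-admissible, then $\sigma(\Omega)\subset\Omega$, and for every $H\subset G_\chi$ and every character $\lambda$ of $H$,*
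$$\dim V_\chi(H,\lambda)\le\dim V_{\sigma\chi}(H,\lambda^{1-d}).$$

*Proof.* The first assertion is admissibility for the subgroup $A$. If $V_\chi(H,\lambda)\ne0$, then $HA$ acts on it by a character $\lambda'$. We have $V(HA,\lambda')=V_\chi(H,\lambda)$ and $V(HA,\lambda'^{\,1-d})\subset V_{\sigma\chi}(H,\lambda^{1-d})$. ∎

## 2. Interpolation on orbits

The goal of this section is to interpolate on an orbit in a degree controlled by the exponent of the group rather than by its order. We use the following case of Kollár's version of the theorem of Angehrn and Siu.

**Theorem 2.1** ([AS95], [Kol97, Theorem 5.8]). *Let $(Y,\Delta)$ be a projective klt pair of dimension $r$. Let $M\equiv K_Y+\Delta+B$ be a Cartier divisor, with $B$ an ample $\mathbb Q$-divisor. If $B^{\dim Z}\cdot Z>\binom{r+1}2^{\dim Z}$ for every irreducible subvariety $Z$ of positive dimension, then $M$ is base point free.*

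We also use the elementary fact that forms of degree at least $ks-1$ realize arbitrary jets of order $s-1$ at any $k$ points of a projective space.

**Lemma 2.2.** *Let $\Gamma\subset\mathrm{PGL}(W)$ be a finite group of exponent $e$, where $m=\dim W\ge2$, and let $q=m\binom m2e$. Let $\Sigma\subset\mathbb P(W)$ be a union of at most $k$ orbits. If $t\ge(m+ks-2)q$, then forms of degree $t$ realize arbitrary jets of order $s-1$ at the points of $\Sigma$.*

*Proof.* Let $\widetilde\Gamma$ be the preimage of $\Gamma$ in $\mathrm{SL}(W)$. Its exponent divides $me$, so stabilizers act trivially on the fibers of $\mathcal O(me)$. Hence this bundle descends to an ample line bundle $L$ on $Y=\mathbb P(W)/\Gamma$.

Let $\Delta$ be the branch $\mathbb Q$-divisor, so that $K_Y+\Delta$ pulls back to $K_{\mathbb P(W)}$. The pair $(Y,\Delta)$ is klt by [KM98, Proposition 5.20], and $K_Y+\Delta\equiv-\frac1eL$. The numbers $L^{\dim Z}\cdot Z$ are positive integers, so Theorem 2.1 applies to $M=\binom m2L$ with $B=(\binom m2+\frac1e)L$. We obtain $\widetilde\Gamma$-invariant forms $\theta_1,\dots,\theta_m$ of degree $q$ without common non-trivial zeros.

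These forms define a finite morphism $\theta\colon\mathbb P(W)\to\mathbb P^{m-1}$, and $\theta(\Sigma)$ has at most $k$ points. Let $Z$ be the subscheme defined by the $s$-th power of the ideal sheaf of $\theta(\Sigma)$. Then $\theta^{-1}(Z)$ contains the subscheme defined by the $s$-th power of the ideal sheaf of $\Sigma$.

The polynomial ring is free over $\mathbb C[\theta_1,\dots,\theta_m]$, with a homogeneous basis in degrees $b\le m(q-1)$. So $\theta_*\mathcal O(t)$ is a sum of line bundles $\mathcal O(a)$ with $a=(t-b)/q>ks-2$. The global sections of each of them surject onto its sections on $Z$. Therefore $H^0(\mathcal O(t))$ surjects onto $H^0(\theta^{-1}(Z),\mathcal O(t))$. ∎

## 3. Existence of smooth invariant forms

In this section we prove the criterion in arbitrary dimension. In Lemma 3.1 and Proposition 3.2 we allow any $N\geq1$ and make the following assumption:

> $(*)$ $G$ is $d$-admissible, $A\subset G$ is normal and abelian, the image of each $G_\chi$ in $\mathrm{PGL}(V_\chi)$ has exponent at most $e$, and $d\ge\max(3,N^4e)$.

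Fix a $G$-invariant Hermitian product. Let $\mathcal F_\chi$ be the space of $G_\chi$-equivariant polynomial maps $f\colon V_\chi\to V_{\sigma\chi}^*$ that are homogeneous of degree $d-1$.

Let $y\in V_\chi$ be non-zero, with isotropy pair $(H,\lambda)$. By Euler's formula, the first jet of $f$ at $y$ is given by
$$u=f(y)\quad\text{and}\quad\tau=Df(y)|_{y^\perp}.$$
Equivariance under $H$ confines $u$ and $\tau$ to vector spaces $E_y$ and $T_y$. As in Lemma 1.4, $E_y$ is dual to $V_{\sigma\chi}(H,\lambda^{1-d})$. Lemma 1.5 gives
$$\dim E_y\ge\dim V_\chi(H,\lambda).\tag{1}$$

**Lemma 3.1.** *Let $[y_1],\dots,[y_k]\in\mathbb P(V_\chi)$ lie in distinct $G_\chi$-orbits, with $k\dim V_\chi\le N$. Then $\mathcal F_\chi\to\bigoplus_j(E_{y_j}\oplus T_{y_j})$ is surjective. Moreover, a general $f\in\mathcal F_\chi$ vanishes only at the origin.*

*Proof.* Let $m=\dim V_\chi$. If $m\ge2$, then
$$(m+2k-2)\,m\tbinom m2e\le km\cdot m^3e/2\le d-1 .$$
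By Lemma 2.2, maps of degree $d-1$ realize arbitrary first jets along the $k$ orbits. This is also clear if $m=1$. Taking $G_\chi$-invariants gives the first assertion.

The points $[y]$ with a given isotropy pair form a set of dimension less than $\dim E_y$, by (1). Vanishing at one of them imposes $\dim E_y$ conditions on $f$. As there are finitely many isotropy pairs, the second assertion follows. ∎

The next proposition is the main construction of the paper.

**Proposition 3.2.** *If $\sigma$ is injective on $\Omega$, then $G$ fixes a smooth form*
$$F(x)=\sum_{\chi\in\Omega}\langle f_\chi(x_\chi),x_{\sigma\chi}\rangle,\qquad f_\chi\in\mathcal F_\chi .$$

*Proof.* The group $G$ permutes the cycles of $\sigma$, and a sum of smooth forms in disjoint variables is smooth. It is therefore enough to treat one cycle and its stabilizer $K$, and then to add up translates.

Write the weight spaces of this cycle as $V_i$, with $i\in\mathbb Z/\ell$ and $\ell\ge1$, so that $\sigma$ acts by $i\mapsto i+1$. By Lemma 1.5 they have the same dimension, which is at most $N/\ell$. Let $\mathcal F$ be the space of $K$-equivariant families $f=(f_i\colon V_i\to V_{i+1}^*)$ of degree $d-1$. It is the sum of the $\mathcal F_\chi$ over representatives of the $K$-orbits in the cycle. We show that
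$$F=\sum_iP_i,\qquad P_i=\langle f(x_i),x_{i+1}\rangle,$$
is smooth for general $f\in\mathcal F$. By Lemma 3.1 we may restrict to those $f$ whose components vanish only at the origin.

*Critical points.* Let $x\ne0$ be a critical point of $F$. For all $i$ we have
$$f(x_{i-1})+\langle Df(x_i)(\,\cdot\,),x_{i+1}\rangle=0\quad\text{in }V_i^*.\tag{2}$$
If $x_i=0$, then $f(x_{i-1})=0$ and so $x_{i-1}=0$. Hence every $x_i$ is non-zero. Evaluating (2) at $x_i$ gives $P_{i-1}=(1-d)P_i$. Since $(1-d)^\ell\ne1$, all the $P_i$ vanish.

Fix a point $\xi=([y_i])\in\prod_i\mathbb P(V_i)$. Put $u_i=f(y_i)$. Let $v_i\in V_i^*$ be the form that vanishes on $y_i$ and equals $\langle Df(y_i)(\cdot),y_{i+1}\rangle$ on $y_i^\perp$. Suppose that $x_i=t_iy_i$ is a critical point, and let $c_i=t_i^{d-1}t_{i+1}$. As $P_i=0$, equation (2) reads $c_{i-1}u_{i-1}+c_iv_i=0$. So there are scalars $\rho_i$ such that
$$u_i\ne0\ \text{ and }\ v_{i+1}=\rho_iu_i\ \text{ for all }i,\qquad\prod_i\rho_i=(-1)^\ell.\tag{3}$$

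*The codimension of (3).* Choose $R\subset\mathbb Z/\ell$ so that the $[y_j]$ with $j\in R$ represent the distinct $K$-orbits among the $[y_i]$. Let $n_j\ge1$ be the number of indices $i$ with $[y_i]\in K[y_j]$. Put $E=\bigoplus_{j\in R}E_{y_j}$ and $T=\bigoplus_{j\in R}T_{y_j}$.

The map $\mathcal F\to E\oplus T$ is surjective by Lemma 3.1. By equivariance, each $u_i$ is a linear function of the corresponding $u_j$ with $j\in R$, and each $v_i$ depends only on the component $\tau\in T$.

Fix $\tau$. Then (3) forces $u_j=s_jv_{j+1}$ with $s_j\in\mathbb C^\times$ for every $j\in R$. The product condition prescribes the value of $\prod_js_j^{n_j}$, which is a non-trivial equation. So the solutions with this $\tau$ form a set of dimension at most $|R|-1$. Therefore the $f$ satisfying (3) have codimension at least
$$1+\sum_{j\in R}(\dim E_{y_j}-1).\tag{4}$$

*Varying $\xi$.* Cover $\prod_i\mathbb P(V_i)$ by finitely many locally closed sets on which the following data are constant: the set $R$, the isotropy pairs $(H_j,\lambda_j)$ of the $y_j$ for $j\in R$, and elements of $K$ carrying these points to the remaining $[y_i]$. Such a set has dimension at most
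$$\sum_{j\in R}(\dim V_j(H_j,\lambda_j)-1),$$
which is smaller than (4) by (1). Hence a general $f$ satisfies (3) for no $\xi$, and $F$ is smooth. ∎

We can now prove the first part of the main result.

**Theorem 3.3.** *Let $G\subset\mathrm{GL}(V)$ be finite, with $N\ge3$, and let $e$ be the exponent of $\pi(G)$. For $d\ge N^4e$ the following are equivalent.*

*(i) $G$ is $d$-admissible.*

*(ii) $G$ fixes a smooth form of degree $d$.*

*(iii) $G$ fixes a smooth form of degree $d$ whose hypersurface $X$ satisfies $\operatorname{Aut}(X)=\pi(G)$.*

*Proof.* Lemma 1.4 and Proposition 3.2 with $A=\{1\}$ show that (i) and (ii) are equivalent. Clearly (iii) implies (ii). Assume (ii) and let $I$ be the space of invariant forms of degree $d$. Since $I\ne0$, the scalars in $G$ act trivially in degree $d$.

Let $\gamma\in\mathrm{GL}(V)$ with $\pi(\gamma)\notin\pi(G)$. A general point $p\in\mathbb P(V)$ has trivial stabilizer in $\pi(G)$, and its orbit does not contain $\gamma p$. We have $(N+6)N\binom N2\le N^4$, because $(N-2)(N-3)\ge0$. So Lemma 2.2 applies with $k=2$ and $s=4$. After averaging, $I$ contains forms with zero $3$-jet at $\gamma p$ and arbitrary $3$-jet at $p$.

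It follows that $F\circ\gamma=F$ imposes at least $\binom{N+2}3>N^2$ linear conditions on $F\in I$. Since $\gamma$ varies in dimension $N^2$, a general $F\in I$ is fixed by no such $\gamma$. Now (iii) follows from Theorem 1.1 and Remark 1.3. ∎

In particular, if $G$ fixes a smooth form of some degree $d_0$, however small, then $\pi(G)$ is a full automorphism group in every degree $d\ge N^4e$ congruent to $d_0$ modulo the exponent of $G$. The next theorem allows the exponent to be much larger than the degree.

**Theorem 3.4.** *Let $G\subset\mathrm{GL}(V)$ be finite, with $N\geq3$, and let $o$ be the largest order of an element of $\pi(G)$ that divides a power of $d-1$. Assume that $d\ge N^4J(N)\,o$, or that $G$ is irreducible and $d\ge N^4J(N)$. Then $G$ fixes a smooth form of degree $d$ if and only if it is $d$-admissible.*

*Proof.* By Lemma 1.4 we may assume that $G$ is $d$-admissible. Let $B\subset G$ be normal and abelian of index at most $J(N)$.

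If $G$ is irreducible, take $A=B$. Then $G$ is transitive on $\Omega$, so the equivariant map $\sigma\colon\Omega\to\Omega$ is bijective. The group $G_\chi$ acts on $\mathbb P(V_\chi)$ through $G_\chi/A$. Hence Proposition 3.2 applies with $e=J(N)$.

In the other case write $B=A\times A'$, where $|A|$ is prime to $d-1$ and $|A'|$ divides a power of $d-1$. Then $A$ is normal in $G$, and $\sigma$ is injective on its characters. The abelian group $\pi(A')$ has exponent $o'\le o$. For $g\in G_\chi$, the power $g^{[G:B]o'}$ acts on $V_\chi$ as a scalar. Hence Proposition 3.2 applies with $e=J(N)\,o$. ∎

## 4. Automorphism groups of curves and surfaces

In this section we remove all hypotheses on the group when $N\in\{3,4\}$. Throughout, $G$ is $d$-admissible, $J=J(4)$ and $d\ge2^9J^2$. We start from an invariant form with controlled singularities and then perturb it.

Let $F_1$ be an invariant form of degree $d$ and let $p\neq0$ be a critical point, with isotropy pair $(H,\lambda)$ and Hessian $Q$. Then $Q(p,\cdot)=0$, and
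$$\lambda(h)^{d-2}Q(hv,hv')=Q(v,v')\qquad\text{for }h\in H.$$
So $v\mapsto Q(v,\cdot)$ sends $V(H,\lambda^{1-d})$ into the dual of $V(H,\lambda)/\mathbb Cp$. By admissibility there is a non-zero vector
$$w\in\ker Q\cap V(H,\lambda^{1-d}).$$
If $\lambda^d=1$ we take $w=p$ and put $\varepsilon=0$. Otherwise we put $\varepsilon=1$. In both cases the functional $F\mapsto dF(p)(w)$ on forms of degree $d$ is $H$-invariant. We call $p$ *removable* if this functional is non-zero on some $G$-invariant form.

**Lemma 4.1.** *Assume that $F_1$ has finitely many singular points in $\mathbb P(V)$, each removable and with $\dim\ker Q\le2$. Then $G$ fixes a smooth form of degree $d$.*

*Proof.* Choose an invariant $F_2$ with $dF_2(p)(w)\ne0$ at all these points, and suppose that every $F_1+cF_2$ is singular. By Bertini's theorem there is a sequence of non-zero values $c\to0$ such that $F_1+cF_2$ has a singular point on $\{F_2=0\}$. We may assume that these points converge to a singular point $p$ of $F_1$. Then $F_2(p)=0$, so $w\notin\mathbb Cp$ and $\ker Q=\langle p,w\rangle$.

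Write the points as $p+zw+u$, with $u$ in a complement of $\ker Q$, and let $\kappa=dF_2(p)(w)$. The derivatives in $u$ give $u=O(|z|^2+|c|)$. The derivative in $z$ gives $c(\kappa+o(1))=O(|z|^2+|u|^2)$. Hence $c$ and $u$ are $O(|z|^2)$. Now $0=F_2=\kappa z+O(|z|^2)$ forces $z=0$ far along the sequence. Then $c=0$, a contradiction. ∎

**Lemma 4.2.** *Assume that a normal abelian subgroup $A$ of index at most $J$ has exactly two weights, and that $\sigma$ is not injective on them. Then $G$ fixes a smooth form of degree $d$.*

*Proof.* Write $V=U\oplus W$, with weights satisfying $\sigma\chi_U=\sigma\chi_W=\chi_W$. Both summands are $G$-stable and $\dim U\le\dim W$. We have $\chi_W^d=1$, and the order $k$ of $\chi_U/\chi_W$ divides $d-1$. If $k<2J$, then $\pi(G)$ has exponent less than $2J^2$ and Theorem 3.3 applies. So assume $k\ge2J$.

By Lemma 1.5 and Proposition 3.2 there is a smooth invariant form $F_0$ on $W$. By Lemma 3.1 there is an equivariant $f\colon U\to W^*$ of degree $d-1$ that vanishes only at the origin. Put
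$$F_1(x,y)=F_0(y)+\langle f(x),y\rangle .$$

*The singular points.* At a critical point $p=(x,y)\neq0$ we have $dF_0(y)=-f(x)$ and $\langle Df(x)(\cdot),y\rangle=0$. Hence $x$ and $y$ are non-zero and $\langle f(x),y\rangle=F_0(y)=0$. These equations leave finitely many pairs $([x],[y])$. Indeed, if $\dim U=1$, then $[y]$ lies on a fixed hyperplane section of $\{F_0=0\}$, which is finite. If $\dim U=2$, then $[y]$ is a root of $F_0$, and $[x]$ lies in the corresponding fiber of the finite map $f\colon\mathbb P^1\to\mathbb P^1$. Furthermore, $(tx,y)$ is critical exactly when $t^{d-1}=1$. So there are finitely many singular points.

We have $Q((x,0),(x',y'))=(d-1)\langle f(x),y'\rangle$. Thus $(x,0)$ is isotropic and not in $\ker Q$, and so $Q$ has rank at least two. By Lemma 4.1 it remains to show that $p$ is removable.

*A local invariant.* Put $(Z,Z')=(W,U)$ if $\dim U=1$, and $(Z,Z')=(U,W)$ if $\dim U=2$. Write $p=z+z'$ accordingly, and let $K$ be the stabilizer of $\mathbb Cz$. It also stabilizes $\mathbb Cz'$, which is $U$ in the first case and $\ker f(x)$ in the second. The quotient $\nu$ of its characters on $z'$ and $z$ has kernel $H$. Also $\nu^{d-1}=1$, since $K$ preserves the critical points.

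Suppose $\varepsilon=1$. The $W$-component of $w$ lies in $\ker f(x)$, so in both cases the $Z'$-component of $w$ lies in $\mathbb Cz'$. It is zero because $\lambda^{1-d}\ne\lambda$. Hence $z$ and $w$ span a $G$-stable plane in $Z$, namely $\ker f(x)$ or $U$. As $H$ has distinct characters on $z$ and $w$, a $K$-stable complement of $\mathbb Cz$ in this plane must be $\mathbb Cw$.

Choose $K$-eigenforms $\zeta$ on $Z$ and $\zeta'$ on $Z'$ with $\zeta(z)=\zeta'(z')=1$. If $\varepsilon=1$, choose also a $K$-eigenform $\omega$ on $Z$ with $\omega(z)=0$ and $\omega(w)=1$. The form $\zeta^{d-\varepsilon}\omega^\varepsilon$ is $H$-invariant, so its $K$-character is a power of $\nu$. Hence for some $0\le b\le d-2$ the form
$$M=\zeta^{d-\varepsilon-b}\omega^\varepsilon\zeta'^{\,b}$$
is $K$-invariant, and $dM(p)(w)\ne0$.

*A global invariant.* Since $A\subset K$, the degree of $M$ in $U$ is divisible by $k$. Its degree $d-b\ge2$ in $Z$ is therefore congruent to $0$ or $1$ modulo $k$, and so $d-b\ge k\ge2J$. The $G$-orbit of $[z]$ has at most $J$ points. So some form $\theta$ of degree $d-b$ on $Z$ has the same first jet as $\zeta^{d-\varepsilon-b}\omega^\varepsilon$ at $[z]$, and zero first jet on the rest of the orbit. The invariant form $F_2=\sum_{g\in G}(\theta\zeta'^{\,b})\circ g$ satisfies $dF_2(p)(w)=|K|\,dM(p)(w)\ne0$. ∎

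For a map $\iota$ from $\{1,\dots,N\}$ to itself, let $F_\iota=\sum_ix_i^{d-1}x_{\iota(i)}$. Its exponent matrix is $(d-1)\mathrm{Id}+P$, where the eigenvalues of $P$ are zero or roots of unity. Hence this matrix is invertible.

**Lemma 4.3.** *Assume that $G$ permutes the lines spanned by a basis $e_1,\dots,e_N$ and fixes $F_\iota$. Then $G$ fixes a smooth form of degree $d$.*

*Proof.* Let $p$ be a singular point of $F_1=F_\iota$. The equations $x_j\partial_jF_\iota=0$ force every monomial of $F_\iota$ to vanish at $p$. So the support of $p$ is disjoint from its image under $\iota$, and $\sum_{\iota(i)=j}x_i^{d-1}=0$ for every $j$. As $N\le4$, the support consists of two or three indices with the same image.

Suppose that the support is $\{i,j\}$, with image $k$, and let $l$ be the remaining index if $N=4$. The Hessian at $p$ is that of $x_k(x_i^{d-1}+x_j^{d-1})$. Its kernel is $\mathbb Cp$ if $N=3$ and $\langle p,e_l\rangle$ if $N=4$. Let $K\supset H$ be the stabilizer of $\{i,j\}$. It fixes the indices $k$ and $l$, so we may take $w=e_l$ when $\varepsilon=1$.

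The group $K$ permutes the $d-1$ roots of $x_i^{d-1}+x_j^{d-1}$. Take a binary form of degree $d-\varepsilon$ that vanishes at all of them except $p$, multiply it by $x_l^\varepsilon$, and average over $K$. Only the elements of $H$ contribute to $dF(p)(w)$, and they contribute equally. Thus
$$\text{there is a $K$-invariant form }\theta(x_i,x_j)\,x_l^\varepsilon\text{ of degree $d$ with }\theta(p)\ne0.\tag{5}$$

Assume first that no index has three preimages other than itself. Then there are finitely many singular points, and every translate of $\{i,j\}$ is equal to it or disjoint from it. The translates of (5) by elements outside $K$ therefore vanish to order at least two at $p$. Summing over the cosets of $K$ shows that $p$ is removable, and Lemma 4.1 applies.

We are left with $N=4$ and $\iota(1)=\iota(2)=\iota(3)=4$. Put $y=x_4$ and $h=x_1^{d-1}+x_2^{d-1}+x_3^{d-1}$, so that $F_\iota=yh+y^{d-1}x_{\iota(4)}$. The group $G$ preserves $U=\langle e_1,e_2,e_3\rangle$ and the smooth curve $C=\{h=0\}\subset\mathbb P(U)$.

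*Step 1: the diagonal subgroup.* Let $D$ be the diagonal subgroup of $G$, with characters $\chi_i$, and let $S=G/D\subset S_3$. For $i\le3$ put $\nu_i=\chi_i/\chi_4=\chi_i^d$. The orders of the ratios $\nu_i/\nu_j$ divide $d-1$.

By (5), some monomial $x_1^ax_2^bx_3^\varepsilon$ of degree $d$ is $D$-invariant. So each $\nu_i$ lies in the group generated by these ratios. It follows that $\nu_i^{d-1}=1$ and $\chi_4^d=1$. A monomial $x_1^{a_1}x_2^{a_2}x_3^{a_3}$ of degree $d$ is therefore $D$-invariant exactly when $\prod\nu_i^{a_i}=1$.

If all the ratios have order at most two, then the exponent of $\pi(G)$ divides $12$ and Theorem 3.3 applies. We exclude this case. This also excludes $S=S_3$. Indeed, permuting the variables in $x_1^ax_2^bx_3^\varepsilon$ would show that each ratio is killed by $a-\varepsilon$ and $b-\varepsilon$, hence by $d-3\varepsilon$, hence by $2$. So $|S|\le3$.

*Step 2: for $p\in C$ on a coordinate line, some invariant form $g$ of degree $d$ on $U$ has $dg(p)(w)\ne0$.* Say that $p$ has support $\{1,2\}$. If $K=G$, this is (5). Otherwise $S$ moves $3$ and $K=D$. Take a monomial $M=x_1^ax_2^bx_3^\varepsilon$ of (5), and let $g$ be the sum of its translates over $G/D$.

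If $\varepsilon=0$, we can arrange $a,b\ge1$, because $\nu_i^{d-1}=1$. The other translates then vanish at $p$, and $g(p)\ne0$.

Let $\varepsilon=1$. Then $\nu_1$ and $\nu_2$ restrict to $\lambda^d\ne1$ on $H$. Hence $\nu_3\ne1$ by symmetry, and this forces $a,b\ge1$. If the other translates are divisible by $x_3^2$, we are done. If not, after exchanging $1$ and $2$ if necessary, we have $a=1$ and $1$ lies in the $S$-orbit of $3$. Thus
$$M=x_1x_2^{d-2}x_3\quad\text{and}\quad\nu_2=\nu_1\nu_3 .$$
If $|S|=3$, the cyclic shifts of this relation give $\nu_i^2=1$, which was excluded. So $S=\langle(13)\rangle$. If $M$ is $G$-invariant, take $g=M$.

It remains to treat the case where $M\circ\gamma=-M$ for all $\gamma\notin D$. We show that $r=(d-1)/2$ is an integer and that $\nu_1^r=\nu_2^r=1$. Then $M$ can be replaced by $x_1^{1+r}x_2^{d-2-r}x_3$, whose translate is divisible by $x_3^2$.

The index $\iota(4)$ is fixed by $S$, and $\iota(4)=2$ would give $\nu_2=1$. So $\iota(4)=4$, and $G$ acts on $e_4$ by $d$-th roots of unity. Twisting by the inverse of this character changes neither the invariants of degree $d$ nor admissibility. We may therefore assume that $G$ fixes $e_4$. Then $G$ fixes $h$, so all non-zero matrix entries are $(d-1)$-th roots of unity.

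An element $\gamma\notin D$ acts by $e_1\mapsto\alpha e_3$, $e_3\mapsto\beta e_1$ and $e_2\mapsto\delta e_2$, with $\alpha\beta=-\delta$. In particular $d$ is odd. The eigenvalues of $\gamma$ are $\pm\mu$, $\delta$ and $1$, where $\mu^2=-\delta$ and $\mu^{d-1}=\pm1$. If $\mu^{d-1}=-1$, admissibility makes $-1$ an eigenvalue. This gives $\mu^2=1$, a contradiction. Hence $(-\delta)^r=1$ for every $\gamma\notin D$. Multiplying $\gamma$ by elements of $D$ gives $\nu_2^r=1$.

Now (5) for the support $\{1,3\}$ yields a $D$-invariant monomial $x_1^{a'}x_3^{b'}x_2^{\varepsilon'}$. Multiplying it by its translate gives $\nu_2^{1+\varepsilon'}=1$. So $\varepsilon'=1$, the order of $\nu_2$ is two, and $r$ is even. The invariance of this monomial reads
$$\nu_1^{2a'}=\nu_2^{a'+1}.$$
If $\nu_1^r\ne1$, the order of $\nu_1$ is divisible by four, and so $a'$ is even. Then $\nu_2=(\nu_1/\nu_2)^{2a'}$ is trivial on $H$, contrary to $\varepsilon=1$. Hence $\nu_1^r=1$, and Step 2 is proved.

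*Step 3: a general invariant form $g$ of degree $d$ on $U$ has no singular point on $C$.* The vector $w$ is tangent to the cone over $C$, so Step 2 gives an invariant form that does not vanish identically on $C$. Hence the base locus of the invariant forms meets $C$ in a finite set. By Bertini's theorem it is enough to find, for each $p\in C$, an invariant $g$ with $dg(p)\ne0$.

On the coordinate lines this is Step 2. Elsewhere, take any non-zero sum of the translates of one $D$-invariant monomial. Since $|S|\le3$, its exponent vectors are linearly independent. So it has no critical point with all coordinates non-zero.

*Step 4: for such $g$ and general $c$, the form $F_\iota+cg$ is smooth.* By Bertini's theorem, a singular point satisfies $F_\iota=g=0$, and also $\partial_yF_\iota=0$. If $y=0$, then $h=0$ and $dF_\iota=0$. Hence $dg=0$, contrary to Step 3. If $\iota(4)=4$, the equations do force $y=0$.

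Otherwise, say $\iota(4)=2$, and let $y\neq0$. The equations give $x_2=h=0$. The point $e_4$ is not singular, so we may normalize $x_1=1$, which leaves finitely many $x$. The derivatives in $x_1$ and $x_2$ give
$$(d-1)y+c\,\partial_1g(x)=0\quad\text{and}\quad y^{d-1}+c\,\partial_2g(x)=0 .$$
These have a solution with $y\ne0$ for only finitely many $c$. ∎

**Theorem 4.4.** *Let $N\in\{3,4\}$ and $d\ge2^9J(4)^2$. A finite subgroup of $\mathrm{GL}(V)$ fixes a smooth form of degree $d$ if and only if it is $d$-admissible.*

*Proof.* By Lemma 1.4 we may assume that $G$ is $d$-admissible. Call a basis *good* if $G$ permutes its lines and, for the stabilizer $G_i$ of each line, every character of $G_i$ occurring in $V$ occurs on a $G_i$-stable basis line.

Given a good basis, admissibility provides a $G_i$-invariant monomial $x_i^{d-1}x_{\iota(i)}$ for one index $i$ in each orbit. Adding the translates gives an invariant form $\sum_ic_ix_i^{d-1}x_{\iota(i)}$ with all $c_i\ne0$. Its exponent matrix is invertible, so after rescaling the basis it is $F_\iota$, and Lemma 4.3 applies.

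Let $A$ be normal and abelian of index at most $J$. If $\sigma$ is injective on $\Omega$, we use Proposition 3.2. If it is not and $|\Omega|=2$, we use Lemma 4.2. If $|\Omega|=N$, weight vectors form a good basis.

The only remaining weight decomposition is $V=W\oplus L_1\oplus L_2$, with $\dim W=2$. Let $G'$ be the stabilizer of $L_1$, which has index at most two.

If $G'$ is reducible on $W$, it is abelian. Then $V$ is a sum of $G$-stable lines and of irreducible planes induced from $G'$, and this decomposition gives a good basis.

If $G'$ is irreducible on $W$, all its eigenvectors lie in $L_1$ or $L_2$. The construction above then gives an invariant binary form $F_\iota$ on $L_1\oplus L_2$, and every binary form $F_\iota$ is smooth. By Lemma 1.5, $\sigma$ fixes the weight of $W$ and the representation $W$ is $d$-admissible. So $W$ carries a smooth invariant form by Proposition 3.2. The sum of the two forms is smooth. ∎

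## 5. An application and the sharpness of the hypotheses

We first illustrate how the criterion is used. The analogous question for the simple primitive groups in the plane was settled in [Yos20] by means of explicit invariants.

**Example 5.1.** Let $d\ge4^4\cdot420$. Then the alternating group $A_7$ is the automorphism group of a smooth surface of degree $d$ in $\mathbb P^3$ if and only if
$$d\text{ is even},\qquad\gcd(d-1,15)=1,\qquad d\equiv0,1,4\text{ or }6\pmod7 .$$
Indeed, $A_7$ has exponent $420$, and its embeddings in $\mathrm{PGL}(4,\mathbb C)$ come from the two conjugate spin representations of the perfect group $G=2.A_7$. By Theorem 3.3 we only have to decide when $G$ is $d$-admissible.

The group $G$ contains $-\mathrm{Id}$, as well as elements of orders $3$ and $5$ without the eigenvalue $1$. It also contains an element with eigenvalues $1,\xi,\xi^2,\xi^4$, where $\xi$ has order $7$. This gives the necessity of the three conditions.

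Conversely, assume these conditions. The traces of $G$ lie in $\mathbb Q(\sqrt{-7})$, and they are rational on elements of order prime to $7$. So whenever $|H|$ is prime to $d-1$, Galois conjugation gives $\dim V(H,\lambda)=\dim V(H,\lambda^{1-d})$. Otherwise $7$ divides both $|H|$ and $d-1$. If $H$ has an eigenvector, then its image in $A_7$ has order $7$ or $21$, and $\lambda^{1-d}$ occurs on the fixed line of its elements of order $7$.

The last example is in the spirit of Ivlev's example of a weight system that passes the divisibility test but admits no isolated singularity, see [AGV85].

**Example 5.2.** Let $s\ge3$ and let $e$ divide $d-1$, with $d+e\le s(e-1)$. Choose integers $0\le a_i<e$ with $a_1+\dots+a_s=d+e$. Let $V=\mathbb C^s\oplus\mathbb C^{s-1}$ and
$$G=\Big\{\operatorname{diag}(t_1,\dots,t_s,1,\dots,1)\ \Big|\ t_i^e=1,\ \prod_it_i^{a_i}=1\Big\}.$$

This group is $d$-admissible. Indeed, $\lambda^{1-d}=1$ for every character $\lambda$ of a subgroup $H$, and $\dim V(H,1)\ge s-1$. If $\lambda\ne1$, then $V(H,\lambda)$ is contained in $\mathbb C^s$. The inclusion is proper, since equality would give $\lambda=\lambda^{d+e}=1$.

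However, $G$ fixes no smooth form of degree $d$. A monomial $x_1^{b_1}\cdots x_s^{b_s}$ is invariant exactly when $(b_i)\equiv j(a_i)\pmod e$ for some $j$. In degree $d$ this forces $j\equiv1$, hence $b_i\ge a_i$ for all $i$, which is impossible. So an invariant form of degree $d$ vanishes on $\mathbb C^s$. At most $s-1$ of its partial derivatives are non-zero there, and they have a common non-trivial zero.

Here $N=2s-1$. So no bound below approximately $Ne/2$ can replace $N^4e$ in Theorem 3.3. Taking $s=3$ and $e=d-1$ gives a counterexample to the criterion with $N=5$ for every $d\ge5$. It persists for larger $N$ if we add variables, each with its own group of $d$-th roots of unity. Thus Theorem 4.4 fails in every dimension $n\ge3$, and the factor $o$ cannot be removed from Theorem 3.4.
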